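\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bv}{\bar v}
\newcommand{\bbf}{\bar f}
\newcommand{\bH}{\overline H}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Optimal homogenization rate on nilpotent covers]{The Optimal Rate of Homogenization of the Hamilton--Jacobi Equation on Nilpotent Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B27, 35F21 (primary), 20F69, 22E25, 53C17 (secondary)}

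\begin{abstract}
Sorrentino proved a homogenization theorem for Tonelli Hamiltonians invariant under a co-compact action of a discrete nilpotent group. We show that the convergence takes place at rate $O(\e^{1/r})$, where $r$ is the nilpotency class, and that this rate is optimal for every $r$. The Hamiltonian need only be continuous, convex and superlinear. The main step is a quantitative version of Pansu's theorem for arbitrary periodic Finsler metrics.
\end{abstract}

\maketitle

\section{Introduction}

A homogenization theorem replaces an equation with rapidly oscillating coefficients by a simpler effective one. In this article we determine the size of the resulting error for convex Hamilton--Jacobi equations whose periodicity is described by a nilpotent group. We first recall the problem and what is known about it. The results are stated in subsection \ref{ss:main}.

\subsection{The Euclidean Periodic Setting}
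Let $H(x,p)$ be coercive and $\Z^n$-periodic in $x$. Lions, Papanicolaou and Varadhan \cite{LPV} proved that solutions of $\partial_tu^\e+H(x/\e,\partial_xu^\e)=0$ converge to solutions of an effective equation $\partial_t\bar u+\bH(\partial_x\bar u)=0$. Capuzzo-Dolcetta and Ishii \cite{CDI} obtained the rate $O(\e^{1/3})$. For convex $H$, Tran and Yu \cite{TY} proved the rate $O(\e)$ by means of a curve-cutting argument of Burago \cite{Bu}. This rate is optimal \cite[Proposition 4.3]{MTY}.

\subsection{Nilpotent Periodicity}\label{ss:setting}
Throughout the article, $X$ is a connected complete Riemannian manifold with distance $d$ and base point $x_0$. A finitely generated torsion-free nilpotent group $\G$ of class $r\ge1$ acts on $X$ by isometries, freely, properly discontinuously and co-compactly. Given a $\G$-invariant Hamiltonian $H:T^*X\to\R$, consider
\begin{equation}\label{HJ}
\partial_tv^\e+H\big(x,\tfrac1\e\partial_xv^\e\big)=0\quad\text{in }X\times(0,\infty),\qquad v^\e(\cdot,0)=f_\e .
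\end{equation}
For Tonelli Hamiltonians, this problem was homogenized by Contreras, Iturriaga and Siconolfi \cite{CIS} when $r=1$, and by Sorrentino \cite{So} for every $r$. The limit is defined on the asymptotic cone $G_\infty$ of $\G$, which is a Carnot group \cite{Pa}. It is the Hopf--Lax solution of
\begin{equation}\label{HJbar}
\partial_t\bv+\bH(\nabla_{\mathcal H}\bv)=0\quad\text{in }G_\infty\times(0,\infty),\qquad \bv(\cdot,0)=\bbf ,
\end{equation}
where $\nabla_{\mathcal H}$ is the horizontal gradient. The two solutions are compared through rescaling maps $h_\e:G_\infty\to\G$ (see section \ref{s:setting}). The Main Theorem of \cite{So} states that $v^\e(h_\e(\bx)\cdot x_0,t)\to\bv(\bx,t)$ locally uniformly, provided that the data are equi-Lipschitz and converge in the same sense. It gives no rate.

\subsection{Known Rates}
For $r\ge2$, the closest quantitative results concern the convergence of distances to the asymptotic cone. Breuillard and Le Donne \cite{BL} obtained the exponent $1/r$ for sub-Finsler metrics invariant under a whole nilpotent Lie group. This was refined by Le Donne, Nicolussi Golo and Tettamanti \cite{LNT}. For word metrics, \cite{BL} gives the exponent $1/2$ if $r=2$ and $2/(3r)$ if $r\ge3$, building on Stoll \cite{St}; the latter exponent was improved to $1/r$ by Gianella \cite{Gi}.

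A general periodic medium is harder to treat. Each change of direction has a cost, and minimizers may oscillate at every scale. For $\G$-invariant Riemannian metrics, it is remarked in \cite{BL} that the methods of that paper can be adapted to give the exponent $1/(2r)$.

\subsection{Main Results}\label{ss:main}
Let $d_\infty$ be a Carnot--Carath\'eodory distance on $G_\infty$, whose identity we denote by $0$. Set
$$
\cE_\e(R,T)=\sup\big\{|v^\e(h_\e(\bx)\cdot x_0,t)-\bv(\bx,t)|\;:\;d_\infty(0,\bx)\le R,\ 0\le t\le T\big\}.
$$
Thus $\cE_\e(R,0)$ is the error in the initial data.

\begin{MainTheorem}
Let $X$ and $\G$ be as in subsection \ref{ss:setting}. Let $H$ be continuous and $\G$-invariant, and convex and superlinear in the fibres. Let $f_\e$ be $\kappa$-Lipschitz for $\e d$, and let $\bbf$ be $\kappa$-Lipschitz for $d_\infty$.
\begin{itemize}
\item[i)] For all $R,T>0$ there are $C$ and $R'$, depending on the initial data only through $\kappa$, such that
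$$
\cE_\e(R,T)\le \cE_\e(R',0)+C\,\e^{1/r}\qquad\text{for all }0<\e\le1 .
$$
\item[ii)] The rate is optimal. For every $r\ge2$ there is an example of class $r$, with a smooth Tonelli Hamiltonian, in which $\cE_\e(R',0)=O(\e^{1/(r-1)})$ for every $R'$, while $\cE_\e(R,T)\ge c\,\e^{1/r}$ for some $R,T,c>0$ and all small $\e$.
\end{itemize}
\end{MainTheorem}

\begin{Rem}
({\it i}) Part i) contains the convergence statement of \cite{So}, without regularity or strict convexity of $H$. For $X=\R^n$ and $\G=\Z^n$ it gives the rate of \cite{TY}. It applies to virtually nilpotent groups, on passing to a torsion-free nilpotent subgroup of finite index.

({\it ii}) The lower bound is not caused by the choice of $h_\e$. In our example $\bv$ is independent of $t$, whereas $v^\e(z_\e,\cdot)$ varies by $c\,\e^{1/r}$ in bounded time at a suitable point $z_\e$.

({\it iii}) Optimality refers to the class of all groups with a given $r$. Particular groups or Hamiltonians may have a better rate.
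\end{Rem}

Part i) follows from a geometric statement. By a {\it periodic Finsler metric} we mean a continuous $\G$-invariant function $F:TX\to\R$ which is convex and positively homogeneous in the fibres, and positive off the zero section. It need not be reversible. Let $d_F$ be its distance. Let $d_N$ be the Carnot--Carath\'eodory distance on $G_\infty$ defined by its stable norm $N$ (Lemma \ref{burago}), and let $\Phi_\e:X\to G_\infty$ be the maps of section \ref{s:setting}.

\begin{Theorem}\label{finsler}
For every periodic Finsler metric and every $R>0$ there is $C$ such that
$$
|\e\, d_F(x,y)-d_N(\Phi_\e(x),\Phi_\e(y))|\le C\e^{1/r}
$$
for all $0<\e\le1$ and $x,y\in B(x_0,R/\e)$.
\end{Theorem}

For $r=1$ this is Burago's theorem \cite{Bu}. The most delicate case turns out to be $r=2$.

\subsection{Organization of the Article}
{\sc Section} \ref{s:setting} fixes the notation. In {\sc section} \ref{s:geom} we reduce Theorem \ref{finsler} to a comparison of two length functions on $G_\infty$, and prove this comparison for $r\neq2$. {\sc Section} \ref{s:two} treats $r=2$. The Main Theorem is proved in {\sc section} \ref{s:hom}.

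\section{Setting: Rescaling Maps and the Effective Hamiltonian}\label{s:setting}

\subsection{The Asymptotic Cone}
Let $G$ be the Malcev closure of $\G$. We identify it with its Lie algebra $\fg$ by the exponential map. Let $\fg^{(j)}$ be the lower central series, and choose complements $\fg^{(j)}=V_j\oplus\fg^{(j+1)}$. Let $\pi:\fg\to V_1$ be the projection, and let $\delta_t$ be multiplication by $t^j$ on $V_j$. The group laws
$$
a*_\e b=\delta_\e(\delta_{1/\e}a\cdot\delta_{1/\e}b)
$$
are polynomial in $(a,b,\e)$, and $G_\infty=(\fg,*_0)$. Fix a Euclidean norm $|\cdot|$ on each $V_j$, and put $\|a\|=\sum_j|a_j|^{1/j}$. We take for $d_\infty$ the Carnot--Carath\'eodory distance defined by $|\cdot|$ on $V_1$.

Recall that $d_\infty(a,b)\asymp\|a^{-1}*_0b\|$, and that each $g\in G_\infty$ is a product of boundedly many elements of $V_1$ of size $O(\|g\|)$. For $a,b$ in a bounded set and $0\le\e\le1$,
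\begin{equation}\label{holder}
\|a^{-1}*_\e b\|\le C|a-b|^{1/r}.
\end{equation}

\subsection{Rescaling Maps}
Since $G$ is contractible, there is a smooth $\G$-equivariant map $\Phi:X\to G$ with $\Phi(x_0)=0$. Set $\psi=\pi\circ\Phi$ and $\Phi_\e=\delta_\e\circ\Phi$. The map $\Phi$ is a quasi-isometry for any left-invariant Riemannian distance $d_G$. By a theorem of Guivarc'h \cite{Gu} (see also \cite{Br}), $1+d_G(0,g)\asymp1+\|g\|$. Hence
\begin{equation}\label{guiv}
\e+\e\, d(x,y)\asymp\e+\|\Phi_\e(x)^{-1}*_\e\Phi_\e(y)\|\qquad\text{for all }x,y\in X .
\end{equation}
As in \cite{Pa,So}, fix a compact fundamental domain $\Omega$ for $\G$ in $G$, and choose $h_\e(\bx)\in\G$ with $\delta_{1/\e}\bx\in h_\e(\bx)\Omega$. We write $k_\e(\bx)=h_\e(\bx)\cdot x_0$. Then
\begin{equation}\label{keps}
\Phi_\e(k_\e(\bx))^{-1}*_\e\bx\in\delta_\e\Omega,\qquad\text{so}\qquad\Phi_\e(k_\e(\bx))=\bx+O(\e)\ \text{ on bounded sets.}
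\end{equation}
By \eqref{guiv}, every $y\in X$ is at bounded distance from $k_\e(\Phi_\e(y))$.

\subsection{The Effective Hamiltonian}
We use the following standard facts; see \cite{LPV,CIS} and, for continuous Hamiltonians on closed manifolds, \cite{DFIZ}. Let $L$ be the Lagrangian of $H$. For $p\in V_1^*$, the form $p\circ d\psi$ is closed and $\G$-invariant. There is a unique constant $\bH(p)$ such that
\begin{equation}\label{cell}
H(x,p\circ d\psi+d\chi)=\bH(p)
\end{equation}
has a $\G$-invariant Lipschitz viscosity solution $\chi$. It is also the least constant for which there is a $\G$-invariant subsolution, and
\begin{equation}\label{crit}
\inf_{\xi:[0,T]\to X}\int_0^T\big(L(\xi,\dot\xi)-p\circ d\psi(\dot\xi)\big)\,dt=-T\,\bH(p)+O(1)\qquad(T\to\infty).
\end{equation}
The function $\bH$ is the restriction of Mather's $\alpha$-function to $V_1^*\subset H^1(X/\G;\R)$. It is convex and superlinear. Let $\beta:V_1\to\R$ be its convex conjugate. As in \cite{So}, the solutions of \eqref{HJ} and \eqref{HJbar} are
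$$
v^\e(x,t)=\inf_{\xi(t)=x}\Big\{f_\e(\xi(0))+\int_0^tL(\xi,\e\dot\xi)\Big\},\qquad
\bv(\bx,t)=\inf_{\sigma(t)=\bx}\Big\{\bbf(\sigma(0))+\int_0^t\beta(\pi\dot\sigma)\Big\},
$$
where $\sigma$ ranges over horizontal curves of $G_\infty$.

\section{Asymptotic Geometry of Periodic Finsler Metrics}\label{s:geom}

Fix a periodic Finsler metric $F$. In sections \ref{s:geom} and \ref{s:two}, products are taken in $G_\infty$. For a Lipschitz curve $\sigma$ in $V_1$, let $E(\sigma)\in G_\infty$ be the endpoint of the horizontal curve which starts at $0$ and has the same velocity. The map $E$ turns concatenations into products, and $\pi E(\sigma)$ is the displacement of $\sigma$.

\subsection{Chains and the Stable Norm}
Let $\Lambda$ be a large constant.
\begin{itemize}
\item A {\it trace} is any translate in $V_1$ of a curve $\psi\circ\xi$, where $\xi$ is a Lipschitz curve in $X$. Its cost is $\Lambda+\int F(\dot\xi)$.
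\item A {\it link} is a straight line segment in $V_1$. Its cost is $\Lambda$ times its length.
\item A {\it chain} is a finite concatenation of traces and links. Its cost is the sum of their costs.
\end{itemize}
The length of a chain is at most a constant times its cost. Cutting a chain at one point increases the total cost by at most $\Lambda$.

\begin{Lem}\label{shadow}
If $\Lambda$ is large enough, then for every chain $\sigma$ starting at $\psi(x)$ there is a curve $\xi$ starting at $x$ whose $F$-length is at most the cost of $\sigma$, and such that $|\psi\circ\xi-\sigma|\le C$ for suitable parametrizations.
\end{Lem}

\begin{proof}
The quotient $X/\G$ is compact, and each vector $v$ of the lattice $\pi(\G)\subset V_1$ is the image of an element of word length $O(|v|)$. So there is $C_0$ with the following property: given $y,z\in X$ and $w\in V_1$, some $z'\in\G\cdot z$ satisfies $|\psi(z')-w|\le C_0$ and $d(y,z')\le C_0(1+|\psi(y)-w|)$.

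When $\sigma$ is about to begin a trace, let it wait while $\xi$ moves along a geodesic to the initial point of a $\G$-translate of the corresponding curve. We choose the translate so that $\psi$ maps this point within $C_0$ of the position of $\sigma$. Then let both curves proceed together. While $\sigma$ runs along links, $\xi$ waits, except that it makes a similar move after each unit of length. Before each move $|\psi\circ\xi-\sigma|\le C_0+1$, so the moves have bounded $F$-length. Take $\Lambda$ larger than this bound.
\end{proof}

We fix such a $\Lambda$. Let $\mu(g)$ be the infimum of the costs of chains with $E(\sigma)=g$, and let $\mu_1(x)=\inf\{\mu(g):\pi g=x\}$. Both functions are subadditive, $\mu\asymp\|\cdot\|$ and $\mu_1\asymp|\cdot|$. The next lemma and its proof are essentially due to Burago \cite{Bu}.

\begin{Lem}\label{burago}
The {\em stable norm} $N(x)=\lim_{k\to\infty}\mu_1(kx)/k$ is convex, positively homogeneous and comparable to $|\cdot|$. Moreover $N\le\mu_1\le N+C$.
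\end{Lem}

\begin{proof}
Everything but the last inequality follows from subadditivity and $\mu_1\asymp|\cdot|$. By the Hobby--Rice theorem \cite{HR}, for any integrable $w:[0,1]\to V_1$ there is $s:[0,1]\to\{\pm1\}$ with at most $\dim V_1$ sign changes such that $\int sw=0$. Thus $\dim V_1$ cuts divide a chain of displacement $2x$ into two families of arcs, each of total displacement $x$. Hence $2\mu_1(x)\le\mu_1(2x)+\Lambda\dim V_1$. Iterating this inequality gives the result.
\end{proof}

\subsection{Reduction to the Cone}
Let $\nu(g)=d_N(0,g)$ be the infimum of $\int N(\dot\sigma)$ over curves with $E(\sigma)=g$. It is subadditive and comparable to $\|\cdot\|$.

\begin{Prop}\label{compare}
For all $g\in G_\infty$, $\ |\mu(g)-\nu(g)|\le C(1+\|g\|)^{1-1/r}$.
\end{Prop}

To deduce Theorem \ref{finsler} we need a Gronwall estimate of the kind used in \cite{Pa,BL}.

\begin{Lem}\label{gronwall}
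Let $\xi:[0,1]\to X$ and $\sigma:[0,1]\to V_1$ have length $O(1/\e)$. Assume $d(x_0,\xi(0))=O(1/\e)$ and $|\psi\circ\xi-\sigma|=O(1)$. Then
$$\Phi_\e(\xi(1))=\Phi_\e(\xi(0))*_0\delta_\e E(\sigma)+O(\e).$$
\end{Lem}

\begin{proof}
The curve $g=\Phi_\e\circ\xi$ is bounded, by \eqref{guiv}. Let $\omega$ be the pull-back by $\Phi$ of the left Maurer--Cartan form of $G$. It is $\G$-invariant, hence bounded, and $\pi\omega=d\psi$. Let $A_\e(g)$ be the differential at $0$ of $b\mapsto g*_\e b$. Then
$$
\dot g=A_\e(g)\,\delta_\e\omega(\dot\xi)=\e A_0(g)\,d\psi(\dot\xi)+O(\e^2|\dot\xi|).
$$
In particular $g$ has bounded length. An integration by parts therefore allows us to replace $\psi\circ\xi$ by $\sigma$:
$$g(t)=g(0)+\e\int_0^tA_0(g)\dot\sigma+O(\e).$$
The horizontal curve from $g(0)$ with velocity $\e\dot\sigma$ solves this equation without the error term. Gronwall's lemma concludes the proof.
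\end{proof}

\begin{proof}[Proof of Theorem \ref{finsler}, assuming Proposition \ref{compare}]
The points $a=\Phi_\e(x)$ and $b=\Phi_\e(y)$ are bounded. Let $\xi$ join $x$ to $y$ with $F$-length at most $d_F(x,y)+1$, and let $g=E(\psi\circ\xi)$. Then $\mu(g)\le d_F(x,y)+C$, and $a*_0\delta_\e g=b+O(\e)$ by Lemma \ref{gronwall}. By \eqref{holder} and Proposition \ref{compare},
$$
d_N(a,b)\le\e\nu(g)+C\e^{1/r}\le\e\, d_F(x,y)+C\e^{1/r}.
$$
Conversely, let $g=\delta_{1/\e}(a^{-1}*_0b)$, and apply Lemma \ref{shadow} to a chain with $E(\sigma)=g$ of cost at most $\mu(g)+1$. The resulting curve joins $x$ to a point $y'$ with $\Phi_\e(y')=b+O(\e)$. By \eqref{holder} and \eqref{guiv}, $\e\, d_F(y',y)\le C\e^{1/r}$. So $\e\, d_F(x,y)\le\e\mu(g)+C\e^{1/r}\le d_N(a,b)+C\e^{1/r}$.
\end{proof}

\subsection{Proof of Proposition \ref{compare} for $r\ne2$}\label{ss:three}
For $r=1$ this is Lemma \ref{burago}. Let $r\ge3$. We shall replace the pieces of a minimizer one by one. All the resulting second-layer errors, together with their effect on the higher layers, are then repaired by boundedly many loops.

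Let $(\ell,\ell')$ be either $(\mu,\nu)$ or $(\nu,\mu)$. Put $n=1+\|g\|$ and $K=\lceil n^{2/3}\rceil$. Cutting an almost optimal curve into $K$ arcs of equal length, we get
$$
g=g_1\cdots g_K,\qquad\|g_j\|\le Cn/K,\qquad\sum_j\ell(g_j)\le\ell(g)+CK.
$$
By Lemma \ref{burago} there are $g_j'$ with $\pi g'_j=\pi g_j$ and $\ell'(g_j')\le N(\pi g_j)+C\le\ell(g_j)+C$. In particular $\|g_j'\|\le Cn/K$. Setting $b_j=\delta_{1/n}g_j'$, we thus have
$$
\delta_{1/n}g_j=b_j*_0\big(a_j+O(K^{-3})\big),\qquad a_j\in V_2,\quad|a_j|\le CK^{-2}.
$$
The products $P_j=b_1\cdots b_j$ are bounded. Whenever $\sum|u_j|=O(1/K)$, the Campbell--Hausdorff formula gives
\begin{equation}\label{linear}
(b_1u_1)\cdots(b_Ku_K)=(\Ad_{P_1}u_1)\cdots(\Ad_{P_K}u_K)P_K=\Big(\sum_j\Ad_{P_j}u_j\Big)P_K+O(K^{-2}).
\end{equation}
By Carath\'eodory's theorem there are $t_j\ge0$, at most $\dim G+1$ of them non-zero, with $\sum t_j=K$ and $\sum t_j\Ad_{P_j}a_j=\sum\Ad_{P_j}a_j$. Applying \eqref{linear} twice, we see that $\prod_j\big(b_j*_0(t_ja_j)\big)=\delta_{1/n}g+O(K^{-2})$. Now dilate by $n$, and use \eqref{holder} and $\|t_ja_j\|\le CK^{-1/2}$:
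$$
\ell'(g)\le\sum_j\ell'(g_j')+CnK^{-1/2}+CnK^{-2/r}\le\ell(g)+C\big(n^{2/3}+n^{1-4/(3r)}\big)\le\ell(g)+Cn^{1-1/r}.
$$
This proves the proposition for $r\ge3$.\qed

\section{Groups of Class Two}\label{s:two}

In this section $r=2$, so $G_\infty=V_1\oplus V_2$ and $(x,a)(x',a')=(x+x',a+a'+\frac12[x,x'])$. We call the central component $a$ the {\it area}. Let $D_i=\dim V_i$, and scale the norm on $V_2$ so that $|[x,y]|\le|x||y|$.

\subsection{Outline of the Proof}
We must compare $\mu$ and $\nu$ at scale $n$ with error $O(\sqrt n)$. So we can afford $O(\sqrt n)$ cuts and an area error $O(n)$. However, straightening $\sqrt n$ arcs of length $\sqrt n$ may change the area by $n^{3/2}$. The loops of subsection \ref{ss:three} are now too expensive, and the missing area has to be produced out of the curve itself.

For this we rescale the sides $x_1,\dots,x_K$ of a polygon by factors $1+u_j$. If $u\in\R^K$ satisfies boundedly many linear conditions, the endpoint changes exactly by
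$$
Q(u)=\tfrac12\sum_{i<j}u_iu_j[x_i,x_j]\in V_2 .
$$
In subsection \ref{ss:Q} we find substantial rescalings for which $Q(u)$ is bounded independently of $K$. In subsection \ref{ss:words} we decompose the missing area into scales, and recover each scale on a few enlarged sides. This is efficient because enlarging a side multiplies costs linearly and areas quadratically.

\subsection{The Quadratic Map $Q$}\label{ss:Q}
Throughout this subsection, $x_1,\dots,x_K\in V_1$ satisfy $|x_j|\le1$, and $W\subset\R^K$ is a linear subspace of codimension at most $D$. Constants may depend on $D$ and on the group, but not on $K$, $W$ or the $x_j$. We call $u$ and $u'$ {\it orthogonal} if $Q(u+u')=Q(u)+Q(u')$. For fixed $u$, this amounts to at most $D_2$ linear conditions on $u'$.

The first lemma is a quantitative discrete analogue of the principle that a second variation of finite index satisfies the Goh condition \cite{AS}. Its proof is a Riccati argument.

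\begin{Lem}\label{index}
Let $\lambda$ be a skew-symmetric form on $V_1$ of norm at most $1$, and let $\tau_j\in[0,1]$. If
$$q(u)=\sum_j\tau_ju_j^2+\sum_{i<j}u_iu_j\lambda(x_i,x_j)$$
is non-positive on $W$, then $\sum_j\tau_j\le C$.
\end{Lem}

\begin{proof}
Let $M=D+1$ and $x(u)=\sum u_jx_j$. For an interval $I$ of indices and $w\in V_1$, set
$$
\Theta_I(w)=\sup_{u\in\R^I}\big\{q(u)+\lambda(w,x(u))-M|w-x(u)|^2\big\}.
$$
Thus $\Theta_\emptyset(w)=-M|w|^2$. Call $I$ {\it tame} if $\Theta_I(w)\le M|w|^2$ for all $w$. In that case $\Theta_I$ is a quadratic form, being a finite partial supremum of one.

Let $j$ be the last index of $I$, and let $I'=I\setminus\{j\}$. Appending the coordinate $u_j=t$ to a vector of $\R^{I'}$ gives
$$
\Theta_I(w+tx_j)\ge\Theta_{I'}(w)+\tau_jt^2+t\lambda(w,x_j).
$$
Suppose $I$ is tame. Taking $t=0$ shows that $\Theta_I\ge\Theta_{I'}$, so $I'$ is tame too. Taking $(w,t)=(0,1)$ and $(w,t)=(x_j,-1)$ gives $\Theta_I(x_j)\ge\tau_j$ and $\Theta_{I'}(x_j)\le-\tau_j$. Hence $\operatorname{tr}(\Theta_I-\Theta_{I'})\ge2\tau_j$. Telescoping, we get $\sum_{i\in I}\tau_i\le MD_1$ for every tame $I$.

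Divide $\{1,\dots,K\}$, from left to right, into shortest non-tame intervals $I_1,\dots,I_k$ and a tame remainder. Each of these contributes at most $MD_1+1$ to $\sum\tau_j$, so it suffices to show $k\le D$. For each $i$ there are $u^i\in\R^{I_i}$ and $w$ such that, with $w'=w-x(u^i)$,
$$
q(u^i)>M|w|^2+M|w'|^2+\lambda(w,w')\ge D(|w|^2+|w'|^2)\ge\tfrac D2|x(u^i)|^2 .
$$
If $k>D$, then for every non-zero $t\in\R^{D+1}$,
$$
q\Big(\sum_it_iu^i\Big)\ge\sum_it_i^2q(u^i)-\sum_{i<i'}|t_ix(u^i)|\,|t_{i'}x(u^{i'})|\ge\sum_it_i^2\Big(q(u^i)-\tfrac D2|x(u^i)|^2\Big)>0 .
$$
So $q$ is positive definite on a subspace of dimension $D+1$, a contradiction.
\end{proof}

We deduce a partial colouring statement, in the spirit of discrepancy theory \cite{Be}.

\begin{Lem}\label{colour}
Let $S\ge2$ and $\alpha>0$, and let $\omega_j\ge0$ with $\sum\omega_j\le1$. There is $u\in W$ with $0\le1+u_j\le S$ and $|Q(u)|\le C$ such that the set $U=\{j:0<1+u_j<S\}$, after removal of at most $C$ indices, has total weight $\sum\omega_j\le\alpha$. Here $C$ also depends on $S$ and $\alpha$.
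\end{Lem}

\begin{proof}
For $A>0$, let $u$ minimize $\sqrt{1+|Q(u)|^2}-A\sum\omega_ju_j^2$ on $W\cap[-1,S-1]^K$. Comparison with $0$ gives $|Q(u)|\le1+AS^2$. The vectors $\zeta\in W$ supported in $U$ and orthogonal to $u$ form a subspace of $\R^U$ of codimension at most $D+D_2$. They satisfy $Q(u+t\zeta)=Q(u)+t^2Q(\zeta)$, so the second-order condition at the minimum reads
$$
A\sum_j\omega_j\zeta_j^2-\Big\langle\frac{Q(u)}{\sqrt{1+|Q(u)|^2}},Q(\zeta)\Big\rangle\le0 .
$$
By Lemma \ref{index}, $\sum_{j\in U}\min(A\omega_j,1)\le C'$, with $C'$ independent of $A$. Take $A=C'/\alpha$, and remove the indices with $A\omega_j>1$.
\end{proof}

The weights will come from zonotopes. The {\it zonotope} of vectors $z_1,z_2,\dots$ is $Z=\sum_j[-1,1]z_j$. It is the unit ball of a norm $|\cdot|_Z$ on their span. By Auerbach's lemma, this span has a basis $e_i\in Z$ whose coordinate functionals have norm one, that is, $\sum_j|e_i^*(z_j)|=1$. Therefore
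\begin{equation}\label{zono}
\sum_j|z_j|_Z\le\dim Z .
\end{equation}

By {\it windows of size $P$} we mean the partition of $\{1,\dots,K\}$ into consecutive intervals of $P$ indices, the last one possibly shorter.

\begin{Lem}\label{cancel}
Let $b=\frac12\sum t_{ij}[x_i,x_j]$, where $|t_{ij}|\le\eta$ and the sum is over pairs $i<j$ lying in a common window of size $P$. Then there is $u\in W$ with $|u_j|\le2P^2\sqrt\eta$ and $|Q(u)-b|\le CP^2\eta$.
\end{Lem}

\begin{proof}
By homogeneity we may assume $\eta=1$. Distribute the pairs into at most $P^2$ families, each with at most one pair per window. We treat the families in turn, requiring each new vector to be orthogonal to the sum of the previous ones. It is therefore enough to obtain $|u_j|\le2$ and $|Q(u)-b|\le C$ when
$$
b=\sum_kt_kz_k,\qquad z_k=\tfrac12[x_{i_k},x_{j_k}],\qquad|t_k|\le1,\qquad i_1<j_1<i_2<j_2<\cdots .
$$
Let $Z$ be the zonotope of the $z_k$. Given $\zeta=(\zeta_k)$, put $u_{i_k}=\sqrt{|t_k|}\,\zeta_k$ and $u_{j_k}=\operatorname{sgn}(t_k)u_{i_k}$, and let the other coordinates vanish. Then
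$$
Q(u)=\sum_k\zeta_k^2t_kz_k+4Q'(\zeta),
$$
where $Q'$ is the quadratic map of the vectors $\frac12\sqrt{|t_k|}(x_{i_k}+\operatorname{sgn}(t_k)x_{j_k})$. Apply Lemma \ref{colour} to $Q'$, with the constraint $u\in W$ and with $S=2$, $\omega_k=|z_k|_Z/D_2$, $\alpha=1/(4D_2)$. We get $u\in W$ with $|u_j|\le1$ and
$$b-Q(u)=b'+O(1),\qquad b'\in\tfrac14Z .$$
Repeat with $b'$, and so on, again taking each vector orthogonal to the sum of the previous ones. By homogeneity, step $i\ge0$ contributes a vector with entries at most $2^{-i}$ in absolute value, and an error $O(4^{-i})$. The sum of these vectors has the required properties.
\end{proof}

The next lemma produces an area $\eta\sum b_j$ in the form $\sum t_j^2b_j$ with $\sum t_j$ small. The gain $1/\sqrt P$ will make a sum over scales converge.

\begin{Lem}\label{pay}
Let $b_1,\dots,b_K\in V_2$, let $1\le P\le K$ be an integer, and let $0<\eta\le P^{-6}/16$. There are $u\in W$ and numbers $0\le t_j\le1+u_j$ such that
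$$
\sum_jt_j^2b_j=\eta\sum_jb_j,\qquad|Q(u)|\le CP^4\eta,\qquad\sum_jt_j\le C\Big(\frac{\eta K}{\sqrt P}+\sqrt{\eta K}\Big).
$$
\end{Lem}

\begin{proof}
There are at most $2K/P$ windows $J$ of size $P$. In each of them, Carath\'eodory's theorem gives numbers $s_j\ge0$, at most $C$ of them non-zero, such that
$$
u^J:=(s_j-1)_{j\in J}\in W,\qquad\sum_{j\in J}(s_j-1)(x_j,b_j,1)=0 .
$$
Here $u^J$ is extended by zero. Note that $|u^J_j|\le P$. The $u^J$ are pairwise orthogonal, since $\sum_ju^J_jx_j=0$. Let $B_J=\sum_{j\in J}b_j$, and let $(w_J)$ be a vertex of the non-empty polytope
$$
0\le w_J\le\tfrac1{16},\qquad\sum_J(w_J-\eta)\big(B_J,Q(u^J),1\big)=0 .
$$
All but at most $C$ of the $w_J$ equal $0$ or $1/16$, and $\sum w_J\le2\eta K/P$. Hence
\begin{equation}\label{roots}
\sum_J\sqrt{w_J}\le C\big(\eta K/P+\sqrt{\eta K/P}\big).
\end{equation}

Put $u'=\sum_J\sqrt{w_J}\,u^J$. Then $Q(u')=\eta\sum_JQ(u^J)$, which has the form required by Lemma \ref{cancel}, with coefficients at most $\eta P^2$. That lemma, with $b=-Q(u')$, gives $u''\in W$ orthogonal to $u'$ such that $|u''_j|\le2P^3\sqrt\eta\le\frac12$ and $|Q(u'+u'')|\le CP^4\eta$.

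Let $u=u'+u''$, and let $t_j=\sqrt{w_Js_j}$ for $j\in J$. Then
$$1+u_j\ge\tfrac14+\sqrt{w_J}\,s_j\ge\sqrt{w_J}\,(1+s_j)\ge t_j,$$
and $\sum t_j^2b_j=\sum w_JB_J=\eta\sum b_j$. Finally $\sum_{j\in J}\sqrt{s_j}\le C\sqrt P$, so \eqref{roots} gives the bound on $\sum t_j$.
\end{proof}

\subsection{Words}\label{ss:words}
A {\it word} is a formal product $g_0x_1g_1\cdots x_Kg_K$ of {\it frozen factors} $g_j\in G_\infty$ and {\it segments} $x_j\in V_1$. Its {\it value} is the product in $G_\infty$. Each segment carries a {\it price} $c_j\ge N(x_j)$, and the price of the word is $\sum c_j$. To {\it modify} a word means to change its segments, possibly also their number, while keeping the non-trivial frozen factors.

When a segment is split into proportional pieces, or is rescaled, its price is changed in proportion. Suppose we rescale the segments of some subfamily by factors $1+u_j\ge0$. The value is then a polynomial of degree at most two in $u$, with quadratic part $Q(u)$. Call $u$ {\it neutral} if the linear part vanishes at $u$ and $\sum u_jc_j=0$. Neutral vectors form a subspace of codimension at most $\dim G+1$. A neutral rescaling preserves the price, and adds $Q(u)$ to the area.

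When the lemmas of subsection \ref{ss:Q} are applied to segments of size $O(\ell)$, the bounds on $Q$ are multiplied by $O(\ell^2)$.

\begin{Lem}\label{few}
Let $n\ge1$. A word of price at most $n$ can be modified, without increasing its price, so that it has $O(\sqrt n)$ segments, each of price at most $\sqrt n$. The value changes only by an area $O(n)$.
\end{Lem}

\begin{proof}
Suppose there are $K$ segments. Split them into at most $2K$ segments of price at most $n/K$. Apply Lemma \ref{colour} with equal weights, $S=16$ and $\alpha=1/16$, in the space of neutral $u$ with $\sum u_j=0$. After rescaling, at most $K/8$ segments have the factor $16$, at most $K/8+C$ have an intermediate factor, and the others disappear. So, if $K$ exceeds a constant $K_0$, the number of segments is at least halved. The area changes by $O(n^2/K^2)$.

Repeat as long as $K>\max(K_0,\sqrt n)$. The errors are dominated by a geometric series of sum $O(n)$. Finally, split the segments of price greater than $\sqrt n$.
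\end{proof}

We now decompose the area of a chain into scales, by successive removal of vertices as in Young \cite{Yo}.

\begin{Lem}\label{young}
Let $\ell$ be a power of two, and let $(x,a)=E(\sigma)$ for a chain $\sigma$ of cost at most $c=O(\ell)$. Then
$$
a=C_1\sum_{m=1,2,4,\dots,\ell/2}\frac{b_m}m+O(\ell),
$$
where $C_1$ depends only on $D_1$ and where, for every $|\theta|\le1$, $(x,\theta b_m)$ is a product of segments of total price at most $c+2\Lambda m$.
\end{Lem}

\begin{proof}
Cut $\sigma$ into $\ell$ arcs of length $O(1)$. The inscribed polygon has endpoint $(x,a+O(\ell))$. We halve its number of sides repeatedly, until only the side $x$ is left.

Consider an inscribed polygon with sides $z_1,\dots,z_{2m}$. Cutting $\sigma$ at its vertices and using $N\le\mu_1$, we get $\sum N(z_j)\le c+2\Lambda m$. Let $Z$ be the zonotope of the $z_j$, with Auerbach basis $(e_i)$. By \eqref{zono}, the $Z$-length of the polygon is at most $D_1$, and it does not increase when sides are merged. So, as long as more than $m$ sides remain, two adjacent ones satisfy $|z|_Z+|z'|_Z\le2D_1/m$. Merging them removes the area $\frac12[z,z']$. After $m$ such steps we have removed an area
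$$\sum_{i,i'}\theta_{ii'}[e_i,e_{i'}],\qquad|\theta_{ii'}|\le C/m .$$
We write this area as $C_1b_m/m$.

For $y,y'\in Z$, consider the eight segments $x+w$, where $w$ runs through $y,y',-y,-y',-y,-y',y,y'$. Their product is $(8x,2[y,y'])$. Their total $N$-length is at most $8\sum N(z_j)$, because $x\pm y=\sum(1\pm t_j)z_j$ with $|t_j|\le1$, and likewise for $y'$. Take one such product for each pair $(i,i')$, with $y\in[-1,1]e_i$ and $y'=e_{i'}$. Dilate them all by $1/(8(\dim Z)^2)$ and concatenate. If $C_1$ is large enough, we reach every $(x,\theta b_m)$ with $|\theta|\le1$ in this way.
\end{proof}

\begin{Prop}\label{absorb}
Let $n\ge1$, and consider a word with $O(\sqrt n)$ segments $x_j$ of prices $c_j=O(\sqrt n)$. Suppose that $(x_j,a_j)=E(\sigma_j)$ for chains $\sigma_j$ of cost at most $c_j$. Then, for either choice of sign, the word can be modified so that its price increases by at most $O(\sqrt n)$ and its value changes only by the area $\pm\sum a_j+O(n)$.
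\end{Prop}

\begin{proof}
Adding zero segments, we may assume that the number of segments is a power of two $\ell\asymp\sqrt n$. Apply Lemma \ref{young} to each $\sigma_j$. The remainders add up to $O(n)$, so we discard them and assume
$$a_j=C_1\sum_m\frac{b_{j,m}}m,\qquad|a_j|=O(\ell^2).$$
Let $Z$ be the zonotope of the $a_j$.

\smallskip
\noindent{\it Claim. Let $b\in4Z$. In any word containing the $x_j$ as a subfamily of segments, this subfamily can be modified at extra price $O(\ell)$ so that the value changes only by an area $b-b'+O(\ell^2)$, with $b'\in Z$.}

\smallskip
The claim implies the proposition. Split each $x_j$ into pieces $2^{-i}x_j$, $1\le i\le i_0$, and a remainder. After dilation by $2^{-i}$, the claim shows that the $i$-th pieces produce any area in $4^{1-i}Z$, up to a residue in $4^{-i}Z$ and an error $O(4^{-i}\ell^2)$, at extra price $O(2^{-i}\ell)$. Start with $\pm\sum a_j\in Z$, and pass each residue on to the next $i$. Take $i_0$ so large that the last residue is $O(\ell^2)$.

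We prove the claim in two steps. Write $b=\sum\theta_ja_j$ with $|\theta_j|\le4$, and let $S$ be a large constant, fixed below.

\smallskip
\noindent$\bullet$ {\it Enlarging the segments.} Apply Lemma \ref{colour} with $\omega_j=|a_j|_Z/D_2$ and $\alpha=1/(4SD_2)$, in the space of neutral $u$ with $\sum u_j\theta_ja_j=0$. The rescaling changes the area by $O(\ell^2)$. If $T=\{j:1+u_j=S\}$, then
$$
b=\sum_j(1+u_j)\theta_ja_j=\sum_{j\in T}S\theta_ja_j+b'+O(\ell^2),\qquad b'\in Z .
$$
It remains to produce, for each $m$, the area $\frac{C_1S}m\sum_{j\in T}\theta_jb_{j,m}$ from the segments $Sx_j$, $j\in T$.

\smallskip
\noindent$\bullet$ {\it Producing each scale.} Let $\rho_m=\rho Sm^{-1/40}$, where $\rho^{-1}=\sum_{k\ge0}2^{-k/40}$. Since $\sum_m\rho_m\le S$, we can split off from each $Sx_j$ one piece $\rho_mx_j$ for each $m$. We treat the values of $m$ in turn. The area required at scale $m$ is $\eta\sum_{j\in T}b_j$, where
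$$
b_j=\rho_m^2\,\frac{\theta_j}4\,b_{j,m},\qquad\eta=\frac{4C_1S}{m\rho_m^2}=\frac{4C_1}{\rho^2S}\,m^{-19/20}.
$$
Let $P=\lceil m^{1/10}\rceil$. We fix $S$, depending only on $C_1$, so that $\eta P^6\le1/16$ for all $m$. Apply Lemma \ref{pay} to the pieces $\rho_mx_j$, completed by zeros so that $K=\ell$, in the space of neutral vectors. Rescaling by $1+u_j$ changes the area by
$$O(P^4\eta\,\ell^2)=O(m^{-1/2}\ell^2).$$
Each rescaled piece contains $t_j\rho_mx_j$. Replace this part by the dilate, by $t_j\rho_m$, of the product of segments with value $(x_j,\theta_jb_{j,m}/4)$ given by Lemma \ref{young}. This adds exactly the area $\sum t_j^2b_j=\eta\sum b_j$. The extra price is at most
$$
2\Lambda m\rho_m\sum_jt_j\le Cm^{39/40}\big(m^{-1}\ell+m^{-19/40}\sqrt\ell\,\big)=C\big(m^{-1/40}\ell+\sqrt{m\ell}\,\big).
$$
Summing over $m=1,2,4,\dots,\ell/2$, we get an extra price $O(\ell)$ and an error $O(\ell^2)$.
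\end{proof}

\subsection{Proof of Proposition \ref{compare} for $r=2$}
Let $n=1+\|g\|$. Recall that $\mu$ and $\nu$ are $O(\sqrt n)$ on areas of size $O(n)$.

\smallskip
\noindent$\bullet$ {\it $\nu(g)\le\mu(g)+C\sqrt n$.} Cut an almost optimal chain for $g$ into $O(\sqrt n)$ chains with endpoints $(x_j,a_j)$ and costs $c_j=O(\sqrt n)$. Then $\sum c_j\le\mu(g)+C\sqrt n$ and $c_j\ge N(x_j)$. The element $g$ is the value of the word $x_1x_2\cdots$ plus the area $\sum a_j$. Proposition \ref{absorb}, with the sign $+$, gives a product of segments of price at most $\mu(g)+C\sqrt n$ which equals $g$ up to an area $O(n)$.

\smallskip
\noindent$\bullet$ {\it $\mu(g)\le\nu(g)+C\sqrt n$.} Inscribe a fine polygon in an almost optimal curve for $\nu(g)$. It is a word without frozen factors, of price $n_0\le\nu(g)+1$, whose value is $g$ up to a bounded area. We gradually convert its segments into frozen factors.

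Given a word of price $n_i\ge1$, first apply Lemma \ref{few} with $n_i$ in place of $n$. For each resulting segment $x_j$, Lemma \ref{burago} gives a chain with endpoint $g_j=(x_j/2,a_j)$ and cost at most $c_j:=N(x_j)/2+C$. Replace $x_j$ by the frozen factor $g_j$, followed by the segment $x_j/2$ with price $c_j$. This adds the area $\sum a_j$, which we remove by Proposition \ref{absorb} with the sign $-$.

The new word has price $n_{i+1}\le n_i/2+C\sqrt{n_i}$. The new frozen factors satisfy $\sum\mu(g_j)\le n_i/2+C\sqrt{n_i}$, and the value has changed by an area $O(n_i)$. Thus the price plus the sum of $\mu$ over all frozen factors has increased by at most $C\sqrt{n_i}$. The constants do not depend on $i$.

As long as $n_i$ exceeds a suitable constant, $n_{i+1}\le\frac34n_i$. We stop when it no longer does; the sum of $\mu$ over the remaining segments is then bounded. Since $\sum\sqrt{n_i}=O(\sqrt n)$ and $\sum n_i=O(n)$, the subadditivity of $\mu$ gives $\mu(g)\le\nu(g)+C\sqrt n$.

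This completes the proofs of Proposition \ref{compare} and Theorem \ref{finsler}.\qed

\section{Homogenization and Proof of the Main Theorem}\label{s:hom}

\subsection{A Finsler Metric on Space-Time}
Subtracting a constant from $H$ changes $v^\e$ and $\bv$ by the same multiple of $t$. So we may assume $H(x,0)<0$ for all $x$. Choose $e_0>0$ such that $H(x,p)\le e_0$ and $\bH(p)\le e_0$ whenever $|p|\le\kappa+1$. On $X\times\R$ define
$$
F(x;v,\tau)=\max\{p(v)-e\tau\;:\;H(x,p)\le e\le e_0\}.
$$
The constraints define compact convex sets of pairs $(p,e)$ and hold strictly at $(0,0)$. Hence $F$ is continuous and positive off the zero section. It is a periodic Finsler metric for the group $\G\times\Z$, which has class $r$ and asymptotic cone $G_\infty\times\R$. We use the equivariant map $(x,t)\mapsto(\Phi(x),t)$. Note that
\begin{equation}\label{Fbounds}
F(x;v,1)\le L(x,v),\qquad F(x;0,-1)=e_0,\qquad F(x;v,\tau)\ge(\kappa+1)|v|-e_0\tau .
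\end{equation}
If $w$ is locally Lipschitz on $X\times\R$ and $H(x,\partial_xw)\le-\partial_tw\le e_0$ almost everywhere, then $dw\le F$ almost everywhere. By mollification,
\begin{equation}\label{dom}
w(z')-w(z)\le d_F(z,z')\qquad\text{for all }z,z'\in X\times\R .
\end{equation}

\begin{Lem}\label{stable}
The stable norm of $F$ is $N(v,\tau)=\max\{p(v)-e\tau:\bH(p)\le e\le e_0\}$.
\end{Lem}

\begin{proof}
It suffices to determine the linear forms $(p,-e)$ which are bounded above by $N$. By Lemmas \ref{shadow} and \ref{burago}, these are the forms for which there is a constant $C$ with
\begin{equation}\label{form}
p(\psi(x')-\psi(x))-e(t'-t)\le d_F\big((x,t),(x',t')\big)+C\qquad\text{for all }(x,t),(x',t').
\end{equation}
If $\bH(p)\le e\le e_0$, then \eqref{form} follows from \eqref{dom} with $w=p\circ\psi+\chi-et$, where $\chi$ solves \eqref{cell}. Conversely, assume \eqref{form}. Running backwards in time at a fixed point gives $e\le e_0$. Graphs $t\mapsto(\xi(t),t)$ give $\int_0^T(L-p\circ d\psi)\ge-eT-C$, so $e\ge\bH(p)$ by \eqref{crit}.
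\end{proof}

In particular, \eqref{Fbounds} also holds with $N$ and $\beta$ in place of $F$ and $L$.

\begin{Lem}\label{static}
For $t\ge0$,
\begin{align*}
v^\e(x,t)&=\inf_{y\in X}\big\{f_\e(y)+\e\, d_F\big((y,0),(x,t/\e)\big)\big\},\\
\bv(\bx,t)&=\inf_{\by\in G_\infty}\big\{\bbf(\by)+d_N\big((\by,0),(\bx,t)\big)\big\}.
\end{align*}
The infima may be restricted to $\e\, d(x,y)\le Ct$ and $d_\infty(\bx,\by)\le Ct$, respectively.
\end{Lem}

\begin{proof}
The function $w(x,t)=v^\e(x,\e t)/\e$ is given by the Lax--Oleinik formula for $L$, with a $\kappa$-Lipschitz datum. The inequality $\ge$ follows from $F(x;v,1)\le L(x,v)$.

For the converse, set $w(x,t)=w(x,0)-e_0t$ for $t<0$. Since $L\ge\kappa|v|-e_0$, we have:
\begin{itemize}
\item[a)] $w(\xi(t'),t')-w(\xi(t),t)\le\int_t^{t'}L(\xi,\dot\xi)$ for all curves $\xi$ and all real $t<t'$;
\item[b)] $w(x,t)+e_0t$ is non-decreasing in $t$ (for positive times, delete an initial arc of a competing curve).
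\end{itemize}
These properties imply that $w$ is Lipschitz and that $H(x,\partial_xw)\le-\partial_tw\le e_0$ almost everywhere. So \eqref{dom} gives the inequality $\le$.

For $\bv$, the inequality $\ge$ and the properties a), b) hold for the same reasons, with $\beta$ and horizontal curves. Hence the extension of $\bv$ is continuous. Properties a) and b) pass to averages of its left translates in $G_\infty\times\R$ against smooth bump functions. Such an average $\tilde w$ is smooth and satisfies $\bH(\nabla_{\mathcal H}\tilde w)\le-\partial_t\tilde w\le e_0$. By Lemma \ref{stable} its increments are bounded by $d_N$, and in the limit so are those of $\bv$.

The last assertion follows from the third relation in \eqref{Fbounds}, by comparison with $y=x$ and $\by=\bx$.
\end{proof}

\subsection{Proof of the Main Theorem, Part i)}
By Theorem \ref{finsler}, \eqref{keps} and \eqref{holder},
$$
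\big|\e\, d_F\big((k_\e(\by),0),(k_\e(\bx),t/\e)\big)-d_N\big((\by,0),(\bx,t)\big)\big|\le C\e^{1/r}
$$
for $\bx$, $\by$ and $t$ in bounded sets. Let $d_\infty(0,\bx)\le R$, $x=k_\e(\bx)$ and $0\le t\le T$. In the first formula of Lemma \ref{static}, replace each relevant $y$ by $k_\e(\by)$, where $\by=\Phi_\e(y)$. This causes an error $O(\e)$, and $\by$ is bounded by \eqref{guiv}. So, up to $O(\e)$, both infima may be taken over $\by$ in the same ball, of some radius $R'$. On this ball the two minimized expressions differ by at most $\cE_\e(R',0)+C\e^{1/r}$.\qed

\subsection{Proof of the Main Theorem, Part ii)}
We construct a Lagrangian for which a central direction can be reached at negligible cost, by a mechanism that disappears in the cone. For $r=2$ the idea is that of Breuillard's example on the product of $\Z$ with the Heisenberg group \cite{Br,BL}. For $r\ge3$ we use central products of filiform groups; such groups were studied for another purpose in \cite{LPT}.

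\smallskip
\noindent$\bullet$ {\it The example.} Let $\fg$ have basis $A,B_1,\dots,B_{r-2},Y_0,\dots,Y_r$, and put $B_{r-1}:=Y_r$. The non-zero brackets are
$$
[A,B_i]=B_{i+1}\quad(1\le i\le r-2),\qquad[Y_0,Y_i]=Y_{i+1}\quad(1\le i\le r-1).
$$
The elements $A,B_1,Y_0,Y_1$ generate a lattice $\G$ of class $r$ in $G$. Take the $V_j$ to be spanned by basis vectors. Then $G_\infty=G'\times G''$, where $G''$ is spanned by the $Y_i$ and $G'$ by the other basis vectors. Indeed, for $r\ge3$ the bracket $[A,B_{r-2}]$ vanishes in the graded algebra.

Let $X=G\times\R/2\pi\Z$, with the left-invariant metric for which our basis and $\partial_\theta$ are orthonormal. Let $\Phi(g,\theta)=g$ and $x_0=(0,0)$. The coordinates $y_0,y_1$ along $Y_0,Y_1$ are homomorphisms $G\to\R$ which are integer-valued on $\G$. So
$$
L(g,\theta;v)=\tfrac12|v-\cos\theta\,A-\sin\theta\,B_1|^2+\sin^2\pi y_0+\sin^2\pi y_1
$$
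is a smooth $\G$-invariant Tonelli Lagrangian. Its Hamiltonian is
$$H=\tfrac12|p|^2+p(\cos\theta\,A+\sin\theta\,B_1)-\sin^2\pi y_0-\sin^2\pi y_1 .$$

\smallskip
\noindent$\bullet$ {\it The limit solution is stationary.} Let $p=p_0\,dy_0+p_1\,dy_1$ with $|p|\le\frac12$. The form $\sum_i2p_i\sin^2(\pi y_i)\,dy_i$ differs from $p\circ d\psi$ by the differential of an invariant function, and $H\le0$ on its graph. So $\bH(p)\le0$. Therefore $\beta(v)\ge\frac12|v''|$, where $v''$ is the component of $v$ along $Y_0,Y_1$.

On the other hand, there are flow lines of $A$ and of $-A$ with zero action. By \eqref{crit}, $\bH(p)\ge|p(A)|\ge0$ for all $p\in V_1^*$. Hence $\beta(0)=0$. Define
$$\bbf(g',g'')=\tfrac12\,d_\infty(0,g'').$$
The formula for $\bv$ now gives $\bv(\cdot,t)=\bbf$ for all $t$.

\smallskip
\noindent$\bullet$ {\it The data $f_\e$.} Let $a,b$ lie in a bounded set, and let $w=a^{-1}*_\e b$. The polynomial $a^{-1}*_0(a*_\e w)$ equals $w$ when $\e=0$ or $w=0$. So $a^{-1}*_0b=w+O(\e|w|)$, and
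\begin{equation}\label{prepared}
\|a^{-1}*_0b\|\le\|w\|+C(\e\|w\|)^{1/r}\le2\|w\|+C\e^{1/(r-1)} .
\end{equation}
By \eqref{guiv}, there is thus a constant $M$, independent of $R$, such that
$$|\bbf(\Phi_\e(x))-\bbf(\Phi_\e(y))|\le M\e\, d(x,y)+C_R\,\e^{1/(r-1)}\qquad\text{on }B(x_0,R/\e).$$
Put $f_\e(x)=\inf_y\{\bbf(\Phi_\e(y))+M\e\, d(x,y)\}$. This function is $M$-Lipschitz for $\e d$, and $f_\e(x_0)=0$. Since $\bbf\ge0$, for $x\in B(x_0,R/\e)$ only points with $\e\, d(x,y)=O(1)$ matter in the infimum. Hence $f_\e=\bbf\circ\Phi_\e+O(\e^{1/(r-1)})$ on this ball. By \eqref{keps} and \eqref{prepared}, $\cE_\e(R',0)=O(\e^{1/(r-1)})$ for every $R'$.

\smallskip
\noindent$\bullet$ {\it The solution $v^\e$ is not stationary.} Let $n=1/\e$. Start from $nB_1\in G$, and take $r-2$ successive group commutators with $nA$. The result is $n^{r-1}Y_r$. So this element is a product in $G$ of $k$ factors $\pm nA$, $\pm nB_1$, with $k$ depending only on $r$.

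With the appropriate constant value of $\theta$, each factor is traversed in time $n$ with zero action, since $y_0=y_1=0$ along the way. Adjusting $\theta$ before each factor takes unit time and bounded action. We thus reach a point $z_\e$ with
$$
\Phi_\e(z_\e)=\e Y_r,\qquad v^\e(z_\e,t_\e)\le C\e,\qquad t_\e=k(1+\e)\le2k .
$$
By Lemma \ref{static}, the functions $v^\e(\cdot,t)$ are equi-Lipschitz for $\e d$. So the bound $v^\e\le C\e$ also holds at $(k_\e(\e Y_r),t_\e)$. But $\bv(\e Y_r,t_\e)=\bbf(\e Y_r)=\e^{1/r}\bbf(Y_r)$, and $\bbf(Y_r)>0$. Therefore $\cE_\e(1,2k)\ge c\,\e^{1/r}$ for small $\e$.

Finally, $v^\e(z_\e,0)=\e^{1/r}\bbf(Y_r)+O(\e^{1/(r-1)})$. So $v^\e(z_\e,\cdot)$ varies by at least $c\,\e^{1/r}$ on $[0,2k]$, as asserted after the Main Theorem.\qed

\end{document}
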